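\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\def\f{\noindent}
\def\one{\mathbf{1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{The maximum spread of a symmetric matrix with entries in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n[a,b]$ be the set of real symmetric matrices of order $n$ with entries in $[a,b]$. The spread of such a matrix is its largest eigenvalue minus its least eigenvalue. Zhan (2005) asked for the maximum spread on $S_n[a,b]$ and for the matrices attaining it. Fallat and Xing (2012) conjectured that the maximum is attained by a matrix of rank two with entries in $\{a,b\}$. We prove this conjecture for every order $n\geq2$ and every interval. After the normalization $-1\leq a<b=1$, the maximum is
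$$\sqrt{n^2+2(1-a)nk-(1-a)(3+a)k^2},$$
where $k$ is an integer nearest to $\frac{n}{3+a}$. We also find all extremal matrices for the intervals left open by Zhan.
\bigskip

\f{\bf Keywords:} spread; symmetric matrix; least eigenvalue; row sum.
\end{abstract}

\section{Introduction}

For a real symmetric matrix $M$ of order $n$, let $\lambda_1(M)\geq\cdots\geq\lambda_n(M)$ be its eigenvalues. The {\em spread} of $M$ is $s(M)=\lambda_1(M)-\lambda_n(M)$. We write $J$ for an all-ones matrix, $\one$ for an all-ones vector, and $t_+$ for $\max\{t,0\}$. The spread was introduced by Mirsky \cite{M} and has been much studied for adjacency matrices of graphs (see \cite{BRTU,GHK,HL}). The standard facts on eigenvalues that we use, such as interlacing and Weyl's inequalities, can be found in \cite{HJ}.

For $a<b$, let $S_n[a,b]$ be the set of symmetric matrices of order $n$ with entries in $[a,b]$. Zhan \cite{Zn} determined the ranges of $\lambda_1$ and $\lambda_n$ on this set. He then posed the problem of finding the maximum spread on $S_n[a,b]$, together with the matrices attaining it. Fallat and Xing \cite{FX} predicted the form of the answer.

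\medskip

\f{\bf Conjecture 1} (Fallat and Xing \cite{FX}). For $n\geq2$ and $a<b$, the maximum spread on $S_n[a,b]$ is attained by a matrix of rank two with entries in $\{a,b\}$.

\medskip

Since $s(cM)=|c|s(M)$, it is enough to treat $b=1$ and $-1\leq a<1$. Let $M_k$ be the matrix of order $n$ whose entries are $a$ in the leading $k\times k$ block and $1$ elsewhere. For $1\leq k\leq n-1$ it has rank two, and its nonzero eigenvalues are the roots of $\theta^2-(n-(1-a)k)\theta-(1-a)k(n-k)$. Hence
$$s(M_k)^2=n^2+2(1-a)nk-(1-a)(3+a)k^2,$$
which is largest when $k$ is nearest to $\frac{n}{3+a}$.

Zhan \cite{Zn} solved his problem for $a=-1$, and Fallat and Xing \cite{FX} solved it within the matrices of rank two. Further partial results are due to Biborski \cite{B}. Calkin, Corless, Gonzalez-Vega, Sendra and Sendra \cite{C} verified Conjecture 1 for several small orders by computer algebra. For $a=0$, a computer-assisted theorem of Breen, Riasanovsky, Tait and Urschel \cite{BRTU} gives $s(M)\leq 2n/\sqrt3$, which is exact when $3$ divides $n$. Very recently, Hou and Lu \cite{HL} described all pairs of extreme eigenvalues of $[0,1]$-valued graphons. We prove Conjecture 1 in full, and we identify the extremal matrices.

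\begin{theorem}\label{main}
Let $n\geq2$ and $-1\leq a<1$, and let $k$ be an integer nearest to $\frac{n}{3+a}$. Then every $M\in S_n[a,1]$ satisfies
$$s(M)\leq\sqrt{n^2+2(1-a)nk-(1-a)(3+a)k^2}=s(M_k).$$
For $a>-1$, equality holds if and only if $M$ is permutation similar to $M_k$ for such an integer $k$.
\end{theorem}

Our main tool comes from the proof by Zhang \cite{Z} of Nikiforov's conjecture on degree deviation, which builds on the row-sum method of Ellingham and Zha \cite{EZ}. Zhang bounds a row sum of the squared adjacency matrix by cutting the degrees at a fixed level and adding the total excess above that level. In Lemma \ref{cut} we apply this cut to weighted degrees, and we let the level depend on the row. Two other ingredients are adapted from \cite{GHK} and \cite{BRTU}: bounding the spread through the sum of the squared eigenvalues, and the sign rule in Lemma \ref{sign}.

\section{The Proof of Theorem \ref{main}}

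Fix $n\geq2$ and $-1<a<1$. The case $a=-1$ will follow by continuity. Put
$$\beta=1-a,\qquad g=3+a,\qquad r=\sqrt g,$$
so that $0<\beta<2$ and $\sqrt2<r<2$. For real $k$, let
$$\varphi(k)=(n-\beta k)^2+4\beta k(n-k)=\frac{4n^2}{g}-\beta g\Big(k-\frac ng\Big)^2.$$
Let $\varphi^*$ be the maximum of $\varphi$ on the integers. It is attained only in $\{1,\dots,n-1\}$, where $\varphi(k)=s(M_k)^2$. We have
\begin{equation}\label{phi}
\varphi^*>n^2,\qquad \varphi^*\geq\frac{4n^2}{g}-\frac{\beta g}{4},\qquad \varphi^*\geq\varphi(\mathbb{E}K)-\beta g\,{\rm Var}K
\end{equation}
for every bounded integer-valued random variable $K$. The last inequality is just $\varphi^*\geq\mathbb{E}\varphi(K)$.

For a matrix $B$, let $e(B)$ be the sum of its entries.

\begin{lem}\label{cut}
Let $B=(b_{ij})\in S_h[0,1]$ have row sums $d_i$, and let $z\in[0,1]^h$. Put
$$R=\sum_{i,j}b_{ij}(1-z_i)(1-z_j)+\sum_{i,j}(1-b_{ij})z_iz_j.$$
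Then
$$R=e(B)-2\sum_i d_iz_i+\Big(\sum_i z_i\Big)^2\geq\Big(\sum_i z_i(1-z_i)\Big)^2.$$
\end{lem}

\f{\bf Proof}. The equality follows by expanding. In row $i$, cut the numbers $z_j$ at the level $1-z_i$. This gives
$$(Bz)_i\leq(1-z_i)d_i+\sum_j(z_i+z_j-1)_+.$$
Summing over $i$, we get $2\sum_i d_iz_i-e(B)\leq\sum_{i,j}(z_i+z_j-1)_+$. Therefore
$$R\geq\sum_{i,j}\min\{z_iz_j,(1-z_i)(1-z_j)\}\geq\sum_{i,j}z_i(1-z_i)z_j(1-z_j).\eqno\Box$$

\begin{lem}\label{alg}
Let $0\leq\delta\leq\sqrt2-1$ and $h\geq0$ be real. Put $q=1+a\delta$, $p=q+2\delta$, $u=5+2a+(2+a)\delta$, $\mu=2r-1-\delta$ and $\sigma=1-h\delta/q$. Then
$$\frac{(h-\mu)_+^2}{g(1+a)}+\frac{\delta^2(qu-h^2)}{pq}+\frac{\delta^2\sigma^2(h-\sigma)^2}{2p^2}\geq0.$$
\end{lem}

\f{\bf Proof}. We may assume $\delta>0$. Put $c=g(1+a)$, $\xi=\delta(1-\delta)/q$ and $\kappa=2(r-1)^2(1+\xi)^2$. Note that $\xi\leq\delta<\frac12$. Consider
$$F(h)=pq(h-\mu)^2+c\delta^2\Big(qu-h^2+\frac{\kappa(q-h\delta)^2}{pq}\Big)=a_2h^2-2a_1h+a_0.$$
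Here $a_2\geq pq-c\delta^2=(1-\delta)(1+(2a+3)\delta)>0$. Using
\begin{equation}\label{pu}
q-\delta^2u=(1-2\delta-\delta^2)p,
\end{equation}
we find $a_0a_2-a_1^2=c\delta^2(qF_0+\kappa F_1)$, where
$$F_0=p(qu-\mu^2)-c\delta^2u,\qquad F_1=(q-\mu\delta)^2-c\delta^2(1-2\delta-\delta^2).$$
Substituting $a=r^2-3$ and comparing coefficients of $\delta$ gives
$$F_0=-2(r-1)^2(1+\delta)\big(1-(r+1)\delta\big)^2,\qquad F_1=N\big(1-(r+1)\delta\big)^2,$$
where $N=(1+\delta)q-(2-r)(r-2\delta)\delta$. Since $(2-r)(r-2\delta)\leq(1-\delta)^2$, we have $N\geq(1+\delta)q(1-\xi)$. Also $(1+\xi)^2(1-\xi)\geq1$. Thus $qF_0+\kappa F_1\geq0$, and so $F(h)\geq0$ for all $h$.

Suppose $h\geq\mu$. As $1+a\leq2(r-1)$, we have $\mu-q\geq2(r-1)(1-\delta)$. Hence
$$h-\sigma\geq\mu\Big(1+\frac\delta q\Big)-1=2(r-1)+\frac{\delta(\mu-q)}{q}\geq2(r-1)(1+\xi).$$
So $(h-\sigma)^2\geq2\kappa$, and the expression in the lemma is at least $F(h)/(cpq)\geq0$.

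Suppose $h<\mu$. We may assume $h^2>qu$, and then $h>1$. We must show that
$$\frac{h^2-qu}{(h(1+\delta/q)-1)^2}\leq\frac{q}{2p}\Big(1-\frac{h\delta}{q}\Big)^2.$$
This has just been proved for $h=\mu$. On $[1,\mu]$ the left side is increasing, because its derivative has the sign of $(q+\delta)u-h$ and $(q+\delta)u\geq3>\mu$. The right side is decreasing there, because $q-\mu\delta\geq1-2\sqrt2\,\delta+\delta^2\geq0$. The lemma follows.\hfill$\Box$

\medskip

For $B\in S_n[0,1]$, let $\nu=\nu(B)=\lambda_1(B-J/\beta)$, so that $\lambda_n(J-\beta B)=-\beta\nu$. Define
$$D(B)=\frac{(n-2r\nu)^2}{g(1+a)}+e(B)-2\nu^2,\qquad D^+(B)=\frac{(n-2r\nu)_+^2}{g(1+a)}+e(B)-2\nu^2.$$
Suppose $\nu>0$. Let $y$ be an eigenvector of $B-J/\beta$ for $\nu$ with $\one^Ty\geq0$. With $\delta=\one^Ty/\beta$, we have $By=\nu y+\delta\one$. Put $P=\{i:y_i>0\}$, which is nonempty, and $Q=\{i:y_i\leq0\}$. We say that $y$ {\em separates} $B$ if $b_{ij}=0$ for all $i\in P$ and $j\in Q$. In that case we use the following notation.

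Let $B_1$ and $B_2$ be the blocks of $B$ on $P$ and $Q$, and let $\alpha=\sum_{i\in P}y_i$. For $i\in P$ we have $\nu y_i+\delta\leq\alpha$. So we can scale $y$ to make $\alpha=\nu+\delta$. Then $y_i\leq1$ and $(By)_i\geq\alpha y_i$ for $i\in P$, whence
\begin{equation}\label{P}
|P|\geq\alpha,\qquad \lambda_1(B_1)\geq\alpha,\qquad e(B_1)\geq\lambda_1(B_1)^2\geq\alpha^2.
\end{equation}
Let $h=|Q|$ and $E=e(B_2)$. Let $d$ be the vector of row sums of $B_2$, and let $w\geq0$ be the restriction of $-y$ to $Q$. Then
\begin{equation}\label{Q}
B_2w=\nu w-\delta\one,\qquad q:=\one^Tw=\nu+a\delta,\qquad \Delta:=d^Tw=\nu q-h\delta.
\end{equation}
In a symmetric $(0,1)$-matrix, two indices $i,j$ are {\em adjacent} if the $(i,j)$-entry is $1$. An index is {\em looped} if it is adjacent to itself, and {\em isolated} if its row is zero. A {\em hub} is a looped index adjacent to every non-isolated index.

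\begin{lem}\label{key}
If $y$ separates $B$, then $D^+(B)\geq e(B_1)-\alpha^2\geq0$. If, in addition, $B_2$ is a $(0,1)$-matrix with a hub and with at least $\nu+1$ non-isolated indices, then $D^+(B)\geq\frac12$.
\end{lem}

\f{\bf Proof}. If $\delta>(\sqrt2-1)\nu$, then $\alpha^2>2\nu^2$. So $D^+(B)\geq e(B_1)-\alpha^2+E$, and both assertions hold.

Assume now that $\delta\leq(\sqrt2-1)\nu$, so that $q>0$. Put $\tau=\delta/q$, $z=B_2w/q\in[0,1]^Q$ and $\sigma=\one^Tz$. By (\ref{Q}) we have $\nu w/q=z+\tau\one$. Hence
\begin{equation}\label{z}
\sigma=\nu-h\tau,\qquad \nu z=B_2z+\tau d,\qquad d^Tz=\nu\sigma-\tau E.
\end{equation}
Let $R$ be the quantity of Lemma \ref{cut} for $B_2$ and $z$. By (\ref{z}),
\begin{equation}\label{E}
(1+2\tau)E=\sigma(\nu+h\tau)+R=\nu^2-h^2\tau^2+R.
\end{equation}
Also $\nu z^Tz=z^TB_2z+\tau d^Tz\leq\sigma^2+\tau d^Tz$. Using this, and then (\ref{E}) with $R\geq0$, we get
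$$\nu\sum_iz_i(1-z_i)\geq\tau\big((h-\nu)\sigma+\tau E\big)\geq\frac{\tau\sigma(1+\tau)(h-\sigma)}{1+2\tau}\geq0.$$
Put $p=q+2\delta$ and $R'=R/(1+2\tau)$. Since $(1+\tau)^2\geq1+2\tau$, Lemma \ref{cut} yields
$$R'\geq\frac{\delta^2\sigma^2(h-\sigma)^2}{p^2\nu^2}.$$
Put $u=(5+2a)\nu+(2+a)\delta$ and $\mu=(2r-1)\nu-\delta$. By (\ref{E}) and the homogeneous form of (\ref{pu}),
$$\alpha^2+E-2\nu^2=\frac{\delta^2(qu-h^2)}{pq}+R'.$$
Moreover $n-2r\nu\geq h-\mu$ by (\ref{P}). Applying Lemma \ref{alg} to $\delta/\nu$ and $h/\nu$, we obtain
$$D^+(B)\geq e(B_1)-\alpha^2+\tfrac12R'.$$
This proves the first assertion.

For the second, it suffices to show that $R\geq1+2\tau$. Let $v$ be a hub of $B_2$, and let $m\geq\nu+1$ be the number of non-isolated indices. Then $E\geq2m-1\geq m+\nu$, and $\nu z_v=\sigma+\tau m$ by (\ref{z}). Isolated indices have $z_i=0$, and all other indices have $z_i\geq w_v/q=(z_v+\tau)/\nu$. So the second sum in the definition of $R$ is at least
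$$\frac{z_v+\tau}{\nu}\sum_jz_j(m-d_j)=\frac{z_v+\tau}{\nu}\big((m-\nu)\sigma+\tau E\big)\geq(z_v+\tau)^2.$$
In the first sum, keep only the row and the column of $v$. Since $m-\sigma\geq1+\tau$, they contribute
$$2(1-z_v)(m-\sigma)-(1-z_v)^2\geq2(1-z_v)(1+\tau)-(1-z_v)^2.$$
Adding the two estimates gives $R\geq(1+\tau)^2$.\hfill$\Box$

\begin{lem}\label{cross}
Let $B$ be a symmetric $(0,1)$-matrix of order $n$ with $\nu(B)>0$. If $y$ does not separate $B$, then $D(B)\geq2$.
\end{lem}

\f{\bf Proof}. Among the matrices $B'\in S_n[0,1]$ with $\nu(B')\geq\nu(B)$, choose one with $e(B')$ least. Then $\nu(B')=\nu(B)$, since otherwise $B'$ could be scaled down. Replacing the entries between $P$ and $Q$ by zeros does not decrease $y^TBy$. Thus $e(B')\leq e(B)-2$. By the same observation and minimality, $B'$ is separated by its own eigenvector. Lemma \ref{key} gives $D(B)\geq D(B')+2\geq2$.\hfill$\Box$

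\medskip

Call $M\in S_n[a,1]$ {\em extremal} if its spread is maximum. Then $s(M)^2\geq\varphi^*>n^2$. All eigenvalues of $M$ lie in $[-n,n]$, so $\lambda_1(M)>0>\lambda_n(M)$.

\begin{lem}\label{sign}
Let $M=(m_{ij})$ be extremal. Let $x$ and $y$ be unit eigenvectors for $\lambda_1(M)$ and $\lambda_n(M)$ with nonnegative sums, and put $t_{ij}=x_ix_j-y_iy_j$. Then no $t_{ij}$ is zero, $m_{ij}=1$ if $t_{ij}>0$, and $m_{ij}=a$ if $t_{ij}<0$. Moreover, $x_i>|y_i|$ whenever $m_{ii}=1$.
\end{lem}

\f{\bf Proof}. We have $s(M)=\sum m_{ij}t_{ij}$ and $s(M')\geq\sum m'_{ij}t_{ij}$ for every $M'\in S_n[a,1]$. This gives the value of $m_{ij}$ when $t_{ij}\neq0$.

Suppose some $t_{ij}$ is zero. We can choose the pair so that $(x_j,y_j)\neq(0,0)$. Changing $m_{ij}=m_{ji}$ gives another extremal matrix $M'$, for which $x$ and $y$ are again eigenvectors. So they are eigenvectors of $M'-M$. Hence each of them either vanishes on $\{i,j\}$, or is supported on $\{i,j\}$ with entries of equal modulus there. As $t_{ij}=0$, this forces $x=\pm y$, which is impossible.

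Let $X=\one^Tx$ and $Y=\one^Ty$. Then
$$s(M)=\frac{1+a}{2}(X^2-Y^2)+\frac\beta2\sum_{i,j}|t_{ij}|,$$
and no other pair of unit vectors makes the right side larger. Exchanging $x$ and $y$ shows that $X\geq Y$. Changing the signs of both $x_i$ and $y_i$ shows that $x_iX-y_iY\geq t_{ii}$. If $m_{ii}=1$, then $t_{ii}>0$, and $x_i<-|y_i|$ would give $x_iX-y_iY\leq0$. Thus $x_i>|y_i|$.\hfill$\Box$

\begin{lem}\label{three}
Suppose that an extremal matrix $M$ is permutation similar to
\begin{equation}\label{form}
\begin{pmatrix}aJ&J&J\\J&aJ&aJ\\J&aJ&J\end{pmatrix},
\end{equation}
with diagonal blocks of orders $n_1\geq0$, $n_2\geq1$ and $n_3\geq0$. Then $a\geq0$ and $n_1,n_3\geq1$.
\end{lem}

\f{\bf Proof}. The quotient matrix has characteristic polynomial $\lambda^3-t\lambda^2-c_2\lambda+c_3$, where
$$t=n_3+a(n_1+n_2),\quad c_2=\beta\big(n_3(n_1-an_2)+(1+a)n_1n_2\big),\quad c_3=\beta^2(1+a)n_1n_2n_3.$$
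Its roots are $\lambda_1(M)$, $\lambda_n(M)$ and a number $\theta\geq0$. Therefore
\begin{equation}\label{cubic}
s(M)^2=(t-\theta)(t+3\theta)+4c_2,\qquad \theta\big(c_2+\theta(t-\theta)\big)=c_3.
\end{equation}
If $n_3=0$, or if $n_1=0$ and $a\geq0$, then $\theta=0$ and $s(M)^2=t^2+4c_2\leq n^2$, a contradiction. It remains to exclude the case $a<0$ and $n_3\geq1$.

Suppose $t\leq0$. Then $2n_3<n$, and $\lambda_1(M)+\lambda_n(M)\leq t\leq0$. The number of entries equal to $a$ is $n_1^2+(n_2+n_3)^2-n_3^2\geq\frac12n^2-n_3^2$. Hence
\begin{align*}
s(M)^2&\leq2\,{\rm tr}M^2-t^2\leq2n^2-(1-a^2)(n^2-2n_3^2)-t^2\\
&=\varphi(n_3)-2(1-a^2)n_3(n-2n_3)<\varphi^*,
\end{align*}
a contradiction.

Suppose $t>0$, and put $\theta_0=(1-a^2)n_2$. Then $c_2>0$ and $c_3\leq\theta_0c_2$. By (\ref{cubic}), either $\theta\geq t$ or $\theta\leq\theta_0$. In both cases $(t-\theta)(t+3\theta)\leq(t+\theta_0)^2$. With $j=n_1+|a|n_2$, this gives
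$$s(M)^2\leq(t+\theta_0)^2+4c_2=\varphi(j)-4\beta|a|(1+a)n_2^2.$$
Let $K-n_1$ be binomial with parameters $n_2$ and $|a|$. Then (\ref{phi}) gives $\varphi^*\geq\varphi(j)-g\beta|a|(1+a)n_2>s(M)^2$, again a contradiction.\hfill$\Box$

\medskip

With these lemmas we can prove the theorem.

\medskip

\f{\bf Proof of Theorem \ref{main}}.
It is enough to show, for $a>-1$, that every extremal matrix is permutation similar to some $M_k$. Indeed, the bound for $M\in S_n[-1,1]$ then follows by applying the result to $\frac{1+a}2J+\frac{1-a}2M$ and letting $a\to-1$.

Suppose that $M$ is extremal and is not permutation similar to any $M_k$. Take $x$ and $y$ as in Lemma \ref{sign}. Then $M=J-\beta B$ for a $(0,1)$-matrix $B$, and $\nu=\nu(B)>0$. Write $\lambda_i=\lambda_i(M)$, $s=s(M)$, $D=D(B)$ and $\Theta=\sum_{i=2}^{n-1}(\lambda_i/\beta)^2$. By interlacing, $\Theta\geq(\theta/\beta)^2$ whenever $\theta$ is the middle eigenvalue of a principal submatrix of $M$ of order three.

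Let $s_0=2n/r$. From ${\rm tr}M^2=n^2-\beta(1+a)e(B)$ and $\lambda_1=s-\beta\nu$, we obtain
$$\beta\big((1+a)D+\beta\Theta\big)=(s_0-\beta\nu)^2-\lambda_1^2=(s_0^2-s^2)\Big(1-\frac{2\beta\nu}{s_0+s}\Big).$$
Here $\beta\nu\leq n<\min\{s,s_0\}$, and $s_0^2-s^2\leq\beta g/4$ by (\ref{phi}). So the right side is at most $\frac{\beta g}4(1-\beta\nu/s_0)$. As $\frac g4=\frac{1+a}2+\frac\beta4$, it follows that
\begin{equation}\label{master}
(1+a)\Big(D-\frac12\Big)\leq\beta\Big(\frac14-\Theta-\frac{gr\nu}{8n}\Big).
\end{equation}

Let $U$ be the set of unlooped indices of $B$. Let $L_+$ and $L_-$ be the sets of looped indices with $y_i>0$ and with $y_i<0$, respectively. By Lemma \ref{sign}, these three sets partition the indices. Moreover, $B$ is zero on $U\times U$ and on $L_+\times L_-$, and it is all ones on $L_+\times L_+$ and on $L_-\times L_-$. Consider the matrices
$$T_1=\sm{1&1&0\\1&0&0\\0&0&0},\quad T_2=\sm{1&1&1\\1&1&0\\1&0&0},\quad T_3=\sm{1&0&0\\0&1&0\\0&0&0},\quad T_4=\sm{1&0&1\\0&1&1\\1&1&0}.$$
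Suppose that $B$ contains none of them as a principal submatrix, in any order of the indices. Then each looped index is adjacent to all of $U$ or to none of $U$. If $U\neq\emptyset$, two looped indices behave alike in this respect exactly when they lie in the same set $L_+$ or $L_-$. So $M$ has the form (\ref{form}), with $n_2\geq1$ by our assumption on $M$. By Lemma \ref{three}, one of the following holds:

\smallskip

(A) $B$ contains one of $T_1,T_2,T_3,T_4$;

(B) $a\geq0$, and $M$ has the form (\ref{form}) with $n_1,n_2,n_3\geq1$.

\medskip

\f{\bf Claim 1}. $D<2$.

Otherwise (\ref{master}) gives
\begin{equation}\label{two}
2(2-\beta)+\beta\Theta<1-\beta/4.
\end{equation}
Then $\beta>\frac{12}7$, so $a<0$ and (A) holds. Let $B$ contain $T_i$, and put $S=J-2T_i$. Any two rows of $S$ have inner product $\pm1$. Hence $\|S^2-3I\|\leq2$ and $|\lambda_2(S)|\geq1$. The corresponding submatrix of $M$ is $\frac{2-\beta}2J+\frac\beta2S$. By Weyl's inequalities, its middle eigenvalue is at least $\frac\beta2$ or at most $3-2\beta$. Thus $\beta\Theta\geq(2\beta-3)^2/\beta$. Now (\ref{two}) gives $\frac{9\beta}4+\frac9\beta<9$, which is false. This proves Claim 1.

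\medskip

By Lemma \ref{cross}, $y$ separates $B$. Within one block, a looped index $i$ and an unlooped index $j$ are adjacent if and only if $x_i/|y_i|<|y_j|/x_j$. So each nonzero block has a hub, namely a looped index minimizing $x_i/|y_i|$. The block $B_1$ has no isolated index, because $(By)_i>0$ on $P$. From now on, $y$ is scaled as in (\ref{P}) and (\ref{Q}).

\medskip

\f{\bf Claim 2}. $D<\frac12$.

If $B$ contains $T_1$, then $\Theta\geq\frac14$, since $J-2T_1$ has eigenvalues $2,1,-2$. The claim then follows from (\ref{master}). So assume that $B$ does not contain $T_1$. It does not contain $T_4$ either, since no index has neighbours in both $P$ and $Q$.

Suppose $B$ contains $T_2$, which must lie in one block. If $Q$ were empty, then $q=0$, so $\delta>\nu$ and $\alpha>2\nu$. This would give $D\geq e(B_1)-2\nu^2>e(B_1)/2\geq3$, contrary to Claim 1. Hence the other block contains an index. It is looped, as otherwise $B$ would contain $T_1$. Together with the last two indices of $T_2$, it gives $T_3$.

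Thus $B$ contains $T_3$, or (B) holds. The middle eigenvalue of $J-\beta T_3$ is
$$\frac{-2\beta}{2+a+\sqrt{a^2+8}}\leq\frac{-2\beta}{5+a}.$$
In case (B) we have $\beta\leq1$. So $M/\beta$ has a principal submatrix that exceeds $\sm{0&1&1\\1&0&0\\1&0&1}$ by a nonnegative multiple of $J$. The latter matrix has characteristic polynomial $\theta^3-\theta^2-2\theta+1$, whose middle root is larger than $\frac25\geq\frac2{5+a}$. In both cases $\Theta\geq4/(5+a)^2$, that is,
$$\frac14-\Theta\leq\frac{(1+a)(9+a)}{4(5+a)^2}.$$
By (\ref{master}), this gives $D<\frac12+\frac{20}{64}<1$. In both cases, too, each block has a looped index, so $e(B)\geq\nu^2+1$. If $D\geq\frac12$, then (\ref{master}) gives
$$\frac{r\nu}{n}\leq\frac{2(1+a)(9+a)}{(3+a)(5+a)^2}<\frac27,$$
where the last inequality is equivalent to $a^3+6a^2-15a+12>0$. But then $D>\frac98\nu^2+(\nu^2+1)-2\nu^2>1$, a contradiction. This proves Claim 2.

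\medskip

In particular,
\begin{equation}\label{size}
e(B_1)+E<2\nu^2+\tfrac12.
\end{equation}
Let $m$ be the number of non-isolated indices of $B_2$. Because of the hub, $E\geq2m-1$. Lemma \ref{key} and Claim 2 give
\begin{equation}\label{small}
e(B_1)<\alpha^2+\tfrac12,\qquad m<\nu+1.
\end{equation}

\f{\bf Claim 3}. $B_1$ is an all-ones matrix.

Otherwise $P$ contains an unlooped index. Suppose $|P|\geq3$. This index, a hub and any third index of $P$ induce one of
$$\sm{1&1&1\\1&0&0\\1&0&0},\qquad\sm{1&1&1\\1&1&0\\1&0&0},\qquad\sm{1&1&1\\1&1&1\\1&1&0}.$$
Each of these has least eigenvalue at most $1-\sqrt3$. Hence $e(B_1)={\rm tr}B_1^2\geq\alpha^2+(\sqrt3-1)^2$, contrary to (\ref{small}).

So $B_1=\sm{1&1\\1&0}$. The two eigenvalue equations on $P$ give $\alpha=2-\frac1{\nu+1}$. By (\ref{small}) we have $\alpha^2>\frac52$. Hence $\nu>1.38$ and $\delta=\alpha-\nu<\frac15$. Also $\nu\leq\lambda_1(B_1)<1.62$, so (\ref{size}) gives $E\leq2$ and thus $m\leq1$. Then $\Delta\leq\delta/(\nu-1)$. By (\ref{Q}), it follows that $\delta>0$ and
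$$h\geq\frac{\nu^2}{\delta}+a\nu-\frac1{\nu-1}.$$
Since $n=h+2$ and $2r-a\leq4$, we get $n-2r\nu>5\nu^2-4\nu-0.64>2\nu^2-\frac12$. As $g(1+a)<8$,
$$D\geq\tfrac18\big(2\nu^2-\tfrac12\big)^2+3-2\nu^2=\tfrac12+\tfrac18\big(2\nu^2-\tfrac92\big)^2.$$
This contradicts Claim 2, and proves Claim 3.

\medskip

Now $y_i=1$ on $P$, and $\alpha=|P|$ is an integer. We have $m\geq1$, since otherwise $M$ is permutation similar to $M_\alpha$. By (\ref{small}) and $\nu\leq\alpha$, we have $m\leq\alpha$. Two cases remain.

\medskip

\f{\bf Case 1}. $B_2$ has no isolated index.

By Lemma \ref{three}, $B_2$ is not an all-ones matrix. So $\alpha\geq h=m\geq2$ and $E\geq3$. By (\ref{size}), $2\nu^2>\alpha^2+\frac52$, and so $\nu>1.8$. The Cauchy--Schwarz inequality gives
$$\alpha+1.29\leq\sqrt{\alpha^2+2.5}\,\sqrt{1+1.29^2/2.5}<(2\sqrt2-1)\nu.$$
Put $\eta=r-\sqrt2\in(0,0.6)$. Since $n<\alpha+\nu+1$, we get $2r\nu-n>0.29+3.6\eta$. On the other hand,
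$$\tfrac12g(1+a)=2\sqrt2\,\eta+5\eta^2+2\sqrt2\,\eta^3+\tfrac12\eta^4\leq3\eta+7\eta^2<(0.29+3.6\eta)^2.$$
By Lemma \ref{key},
$$D=D^+(B)+\frac{(2r\nu-n)^2}{g(1+a)}>\frac12,$$
contrary to Claim 2.

\medskip

\f{\bf Case 2}. $B_2$ has an isolated index $o$.

By Lemma \ref{sign}, $x_o>0$, and $x_j>0$ for all $j\in Q$ because $t_{oj}>0$. Also $\one^Tx=\lambda_1x_o>0$. The eigenvalue equations show that $x_i=\one^Tx/(\lambda_1+\beta\alpha)$ for $i\in P$. Rescale $x$ so that $x_i=1$ on $P$. Let $x'$ be its restriction to $Q$, and put $\Delta'=d^Tx'$. Then
$$\lambda_1x'=(\lambda_1+\beta\alpha)\one-\beta B_2x'.$$
Multiply by $d^T$. Since $d_i\leq\alpha$, the row sums of $B_2^2$ satisfy $B_2^2\one\leq\alpha d$. We obtain $\lambda_1\Delta'\geq(\lambda_1+\beta\alpha)E-\beta\alpha\Delta'$, so $\Delta'\geq E$.

Let $f(\theta)=\theta^2-(n-\beta\alpha)\theta-\beta\alpha(n-\alpha)$, whose discriminant is $\varphi(\alpha)$. We have $\one^Tx=\lambda_1+\beta\alpha$ and $\one^Ty=\lambda_n+\beta\alpha$. Summing the coordinates of $Mx=\lambda_1x$ and of $My=\lambda_ny$ gives
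$$f(\lambda_1)=-\beta\Delta',\qquad f(\lambda_n)=\beta\Delta.$$
These two values differ, so $\lambda_1+\lambda_n\neq n-\beta\alpha$. Therefore
\begin{equation}\label{row}
\varphi^*\leq s^2=\varphi(\alpha)+2f(\lambda_1)+2f(\lambda_n)-(\lambda_1+\lambda_n-n+\beta\alpha)^2<\varphi(\alpha)+2\beta(\Delta-E).
\end{equation}
In particular, $\Delta>E$.

Let $W$ be the set of non-isolated indices of $B_2$, and let $v$ be a hub. By (\ref{Q}),
\begin{equation}\label{hub}
\nu w_v=\delta+\sum_{i\in W}w_i.
\end{equation}
Also $\delta/\nu\leq w_i\leq w_v$ for all $i\in Q$, and $w_i=\delta/\nu$ for $i\notin W$. Since $\Delta>E$, we have $w_v>1$, and then $\nu\geq1$ by (\ref{hub}). Substituting $\sum_{i\in W}w_i=q-(h-m)\delta/\nu$ in (\ref{hub}) gives
$$w_v-1=\frac{\delta}{\nu^2}\big(g\alpha-n-(1+a)\delta-c\big),\qquad\mbox{where }c=\alpha-m\geq0.$$
Thus $\delta>0$. Put $\omega=E\delta/\nu^2>0$ and $\Lambda=\sum_{i\in W}d_i(w_v-w_i)\geq0$. Then
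$$\Delta-E=\omega\big(g\alpha-n-(1+a)\delta-c\big)-\Lambda.$$
Let $\varepsilon$ be the fractional part of $\omega$. Apply (\ref{phi}) to a variable $K$ that is supported on two consecutive integers and has mean $\alpha-\omega$. This gives
$$\varphi^*\geq\varphi(\alpha)+2\beta\omega(g\alpha-n)-\beta g\big(\omega^2+\varepsilon(1-\varepsilon)\big).$$
Comparing with (\ref{row}), we arrive at
\begin{equation}\label{last}
(1+a)\delta+c+\frac\Lambda\omega<\frac g2\Big(\omega+\frac{\varepsilon(1-\varepsilon)}{\omega}\Big).
\end{equation}

\f{\bf Subcase 2.1}. $\omega\leq1$.

The right side of (\ref{last}) equals $\frac g2$. Suppose $c\geq1$. By (\ref{hub}), $c-\delta=\nu-m\leq\delta/w_v<\delta$. So $\delta>\frac12$, and the left side of (\ref{last}) exceeds $\frac{1+a}2+1=\frac g2$.

Suppose $c=0$. By (\ref{hub}),
$$\Lambda\geq\sum_{i\in W}(w_v-w_i)=\delta w_v+\delta>2\delta.$$
Since $q\leq\alpha\leq h$, we also have $E<\Delta\leq\alpha(\nu-\delta)\leq\nu^2$, so $\omega<\delta$. Then $\Lambda/\omega>2>\frac g2$. Thus (\ref{last}) fails for every $c$.

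\medskip

\f{\bf Subcase 2.2}. $\omega>1$.

By (\ref{size}), $E<\nu^2-2\nu\delta-\delta^2+\frac12$. As $\nu\geq1$, this gives $\omega<\frac32\delta$, so $\delta>\frac23$ and $E<\nu^2$. Hence $\delta>\omega>1$. It follows that $E<\nu^2-2\nu\delta$, and so $\delta<\nu/2$.

For $i\in W$, the number $\nu(w_v-w_i)$ is a sum of $m-d_i$ entries of $w$, each at least $\delta/\nu$. Thus $\Lambda\geq\frac\delta{\nu^2}\sum_id_i(m-d_i)$. Lemma \ref{cut}, applied to $B_2$ and $z=d/\alpha$, gives
$$\sum_id_i^2\leq E\Big(\frac\alpha2+\frac E{2\alpha}\Big),$$
which is a form of de Caen's inequality \cite{dC}. Consequently,
$$c+\frac\Lambda\omega\geq\alpha-\frac1E\sum_id_i^2\geq\frac{\alpha^2-E}{2\alpha}>\frac{\delta(4\nu+\delta)}{2(\nu+\delta)}>\frac32\delta.$$
So the left side of (\ref{last}) exceeds $(g-\frac12)\omega$, while the right side is at most $\frac58g\omega$. This is impossible since $g>2$.

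Both cases lead to a contradiction, and the theorem follows.\hfill$\Box$

\medskip

\f{\bf Data availability statement}

\medskip

No data were used, and no step of the proof relies on a computer.

\medskip

\f{\bf Declaration of Interest Statement}

\medskip

No competing interests are declared.

\end{document}
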